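# A short proof that the 5-colourings of a planar graph have polynomial Kempe diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deschamps, Feghali, Kardoš, Legrand-Duchesne and Pierron proved that any two 5-colourings of an $n$-vertex planar graph are joined by polynomially many Kempe changes. Their proof uses the Four Colour Theorem and quantitative forms of theorems of Fisk and Mohar. We replace all three by a pigeonhole argument. A variant using planar separators improves their bound from $O(n^{195})$ to $O(n^{86})$.

## 1. Introduction

A *colouring* is a proper vertex colouring with colours $1,\dots,5$. A *Kempe chain* is a component of the subgraph induced by two colours, and a *Kempe change* exchanges the two colours on one chain. The graph $\mathcal K_5(G)$ has the colourings of $G$ as its vertices, two being adjacent if they differ by a Kempe change.

**Theorem 1** (Deschamps et al. [2]). *There is a constant $c$ such that $\mathcal K_5(G)$ has diameter $O(n^c)$ for every planar graph $G$ on $n$ vertices.*

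**Previous work.** Meyniel [9] proved that $\mathcal K_5(G)$ is connected for planar $G$, by an argument that gives an exponential bound. Theorem 1 was proved in [2] with $c=195$. I know of no other proof and no better exponent; see [6, 11] for recent accounts.

The proof in [2] has three parts.

1. A case analysis prepares many vertices of degree at most 6 for deletion.
2. The Four Colour Theorem supplies target colourings, and induction reduces the problem to 4-colourings of a 3-colourable planar graph.
3. That problem is solved by extracting quantitative bounds from Fisk's theorem on 3-colourable triangulations [5] and from Mohar's reduction to triangulations [10].

**What is new.** We remove parts 2 and 3 by not aiming at any target colouring. There are only linearly many local reductions in $G$, and every colouring is close to one that admits a constant fraction of them. So among any $K$ colourings, for a suitable constant $K$, two share linearly many reductions and are close by induction. A connected graph with no $K$ vertices pairwise far apart has small diameter. We also replace the case analysis in part 1 by three uses of one observation.

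Sections 2 and 3 derive Theorem 1 from the connectivity of $\mathcal K_5(G)$ alone. Section 4 gives a short proof of that connectivity. The complete proof therefore assumes only Euler's formula, the Jordan curve theorem and the Five Colour Theorem.

The pigeonhole argument gives a very large exponent. Section 5, which is not needed for Theorem 1, combines the same lemmas with the planar separator theorem to improve the known bound.

**Theorem 2.** *Theorem 1 holds with $c=86$.*

**Borrowed ideas.** Deleting a linear-size independent set and counting recolourings per vertex follows [4, 2]. Lemmas 3 and 4 are versions of the "collapsing" lemmas of [2], and are proved here in full. The extension step in Lemma 3 is due to Las Vergnas and Meyniel [7]. Linking two identifications through a common colouring, as in Lemma 5, is a familiar device; see for example [1]. The last step of Section 3 imitates the classical bound on diameter in terms of minimum degree [3].

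## 2. Folds

For colourings $\alpha,\beta$ of a graph, let $\rho(\alpha,\beta)$ be the least $t$ such that some sequence of Kempe changes from $\alpha$ to $\beta$ recolours each vertex at most $t$ times. Put $\rho(\alpha,\beta)=\infty$ if there is no sequence. Then $\rho$ is symmetric and satisfies the triangle inequality.

For real $x\ge0$, let $T(x)$ be the largest value of $\rho$ over all planar graphs with at most $x$ vertices, so that $T(x)=0$ for $x<1$. Every Kempe change recolours some vertex. Hence $\mathcal K_5(G)$ has diameter at most $nT(n)$, and it suffices to bound $T$.

Fix a plane graph $G$ on $n\ge1$ vertices. A *chord at $v$* is a pair of distinct neighbours of $v$. Two chords at $v$ *cross* if they have four distinct ends that alternate around $v$. A *fold* consists of a vertex $v$ of degree at most 6, called its *centre*, together with

- no chord, if $d(v)\le4$;
- one chord at $v$, if $d(v)=5$;
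- two distinct non-crossing chords at $v$, if $d(v)=6$.

Each vertex is the centre of at most $\binom{15}{2}=105$ folds. A *folding* is a set of folds whose centres are distinct and pairwise non-adjacent. Two vertices are *alike* if they have the same colour, and a colouring *respects* a folding if the two ends of each of its chords are alike.

Given an independent set $I$, thicken the star of each $v\in I$ to a closed disc $D_v$. The discs have disjoint interiors, and $D_v$ meets the drawing of $G-I$ exactly in the neighbours of $v$, which lie on its boundary. If $F$ is a folding with centre set $I$, its chords can be drawn in these discs. So $G-I$ together with the chords is a plane multigraph.

Let $G/F$ be obtained from $G$ by identifying the two ends of every chord and merging parallel edges. Its colourings correspond to the colourings of $G$ that respect $F$. Contracting the drawn chords preserves planarity, so:

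> $(\ast)$ In $G/F$ the centres are pairwise non-adjacent and have degree at most 4, and deleting them leaves a planar graph.

**Lemma 3.** *If $\alpha$ and $\beta$ respect the same folding $F$, then $\rho(\alpha,\beta)\le 4T(n-|F|)+1$.*

*Proof.* Let $H=G/F$ and let $I$ be the set of centres. The preimage of a Kempe chain of $H$ is a union of Kempe chains of $G$ in the same two colours, and these can be changed one at a time. So it suffices to prove the bound in $H$.

Put $t=T(n-|F|)$, which we may assume finite. By $(\ast)$, some sequence of Kempe changes in $H-I$ takes $\alpha$ to $\beta$ and recolours each vertex at most $t$ times. We imitate it in $H$.

Suppose the next change exchanges $a$ and $b$ on a chain $C$. Consider each $v\in I$ that has colour $a$ or $b$ and has a neighbour in $C$.

- If some colour appears neither on $v$ nor on its neighbours, give $v$ that colour. This is a one-vertex Kempe change, and the new colour is neither $a$ nor $b$.
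- Otherwise $v$ has four neighbours with distinct colours, so its neighbour in $C$ is its only neighbour coloured $a$ or $b$.

Now $C$ together with the vertices of the second kind is a Kempe chain of $H$, and we change it.

A vertex of $I$ is recoloured at most once for each recolouring of one of its neighbours, so at most $4t$ times. At the end, give each $v\in I$ the colour $\beta(v)$. ∎

**Lemma 4.** *Let $I$ be a set of vertices of degree at most 6, all of the same colour under $\alpha$. Then some colouring $\alpha'$ with $\rho(\alpha,\alpha')\le3|I|$ respects a folding with centre set $I$. At each centre of degree 5, we may require the ends of the chord to lie among any four prescribed neighbours.*

*Proof.* Say $I$ has colour 5. We draw the chords one at a time in the discs $D_v$, always between alike vertices. Let $P$ be the plane multigraph formed by $G-I$ and the chords drawn so far.

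A *swap* exchanges two colours from $\{1,2,3,4\}$ on a component of the subgraph of $P$ that they induce. Such a component is a union of Kempe chains of $G$, and it contains both ends of a drawn chord or neither. So a swap moves the colouring a distance at most 1 in $\rho$, keeps the ends of each chord alike, and leaves $I$ coloured 5. It suffices to treat each $v\in I$ with at most three swaps.

Let $w,x,y,z$ be neighbours of $v$ lying in this cyclic order on the boundary of a disc whose interior misses $P$. We use Kempe's observation in the following form.

> (a) If $w,x,y,z$ have distinct colours, one swap makes $w,y$ alike or makes $x,z$ alike.
>
> (b) If their colours are $a,b,a,b$ with $a\ne b$, one swap makes $w,y$ unlike or makes $x,z$ unlike.

To see this, rename the colours so that they read $1,2,3,4$ or $1,2,1,2$. By the Jordan curve theorem, $P$ has no two disjoint paths joining $w$ to $y$ and $x$ to $z$. So either the $\{1,3\}$-component of $w$ misses $y$, or the $\{2,4\}$-component of $x$ misses $z$. Swap that component.

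If $d(v)\le4$, there is nothing to do. If $d(v)=5$, then by (a) at most one swap makes two of the four prescribed neighbours alike, and we draw their chord.

Now let $v$ have neighbours $x_1,\dots,x_6$ in cyclic order. Call the pairs $x_1x_4$, $x_2x_5$, $x_3x_6$ *opposite*, and all other pairs *short*. We first make some short pair alike by the following two steps, stopping as soon as there is one.

1. If all opposite pairs are alike, apply (b) to $x_1,x_2,x_4,x_5$.
2. Now some opposite pair is unlike, say $x_1x_4$. As no short pair is alike, $x_1,x_2,x_3,x_4$ have distinct colours. Apply (a) to them.

Draw the chord of an alike short pair. After rotating the labels, it is $x_1x_2$ or $x_1x_3$. It cuts $D_v$ into two discs, one of which has $x_3,x_4,x_5,x_6$ on its boundary. By (a), at most one more swap makes two of these four vertices alike, and we draw the second chord in that disc. ∎

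## 3. Proof of Theorem 1

We use Meyniel's theorem that $\mathcal K_5$ is connected for every planar graph, so that $T$ is finite. It is proved in Section 4. Put

$$K=4000,\qquad \theta=1-K^{-2},\qquad R=4T(\theta n)+7n .$$

**Claim.** *Among any $K$ colourings $\alpha_1,\dots,\alpha_K$ of $G$, there are two with $\rho(\alpha_i,\alpha_j)\le R$.*

*Proof.* The degrees of $G$ sum to at most $6n$, so at least $n/7$ vertices have degree at most 6. Under each $\alpha_i$, at least $n/35$ of these have the same colour. By Lemma 4, there is a colouring $\alpha_i'$ with $\rho(\alpha_i,\alpha_i')\le3n$ that respects a folding $F_i$ with $|F_i|\ge n/35$.

There are at most $105n$ folds in all. By inclusion–exclusion,

$$\sum_{i<j}|F_i\cap F_j|\ \ge\ \sum_i|F_i|-\Big|\bigcup_iF_i\Big|\ \ge\ \frac{Kn}{35}-105n\ \ge\ n .$$

So $|F_i\cap F_j|\ge n/K^2$ for some $i<j$. Both $\alpha_i'$ and $\alpha_j'$ respect the folding $F_i\cap F_j$. By Lemma 3,

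$$\rho(\alpha_i,\alpha_j)\le 3n+\big(4T(\theta n)+1\big)+3n\le R. \qquad ∎$$

Suppose that two colourings satisfy $\rho(\alpha,\beta)\ge K(R+1)$. Along a path from $\alpha$ to $\beta$ in $\mathcal K_5(G)$, the integer $\rho(\alpha,\cdot)$ starts at 0 and changes by at most 1 at each step. So there are colourings $\alpha_1,\dots,\alpha_K$ with $\rho(\alpha,\alpha_i)=i(R+1)$. By the triangle inequality, any two of them are at distance more than $R$, contradicting the Claim.

Thus $\rho(\alpha,\beta)<K(R+1)\le 4K\,T(\theta n)+8Kn$ for all $\alpha,\beta$. This bound is nondecreasing in $n$, so

$$T(x)\le 4K\,T(\theta x)+8Kx\qquad\text{for all }x\ge0 .$$

Starting from $x=n$, after $m=\lfloor\log_{1/\theta}n\rfloor+1$ iterations the argument is below 1, where $T$ vanishes. Hence $T(n)\le 8Kn(4K)^m$, which is bounded by a polynomial in $n$. This proves Theorem 1. ∎

## 4. Meyniel's theorem

Section 2 did not assume that $T$ is finite. For completeness, we now deduce this from the lemmas proved there.

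**Lemma 5.** *Let $\alpha$ respect a folding $F$, and let $\beta$ respect a folding $F'$. Suppose that $F\cup F'$ is a folding, and that no chord of $F$ shares an end with a chord of $F'$. Then*

$$\rho(\alpha,\beta)\le4T(n-|F|)+4T(n-|F'|)+2 .$$

*Proof.* Each set of vertices identified in $G/(F\cup F')$ is already identified in $G/F$ or in $G/F'$. It is therefore monochromatic under $\alpha$ or under $\beta$, and so independent. Hence $G/(F\cup F')$ has no loops.

By $(\ast)$ and the Five Colour Theorem, this graph has a colouring: colour the planar part first and the centres last. So some colouring $\gamma$ of $G$ respects both $F$ and $F'$. Apply Lemma 3 to $\alpha,\gamma$ and to $\gamma,\beta$. ∎

**Theorem 6** (Meyniel [9]). *$T(n)$ is finite for every $n$.*

*Proof.* By induction, assume that $T(n-1)$ is finite. Let $\alpha,\beta$ be colourings of $G$. A vertex of degree at most 4 is the centre of a fold with no chords, which every colouring respects. If $G$ has such a vertex, Lemma 3 finishes the proof.

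Otherwise, Euler's formula gives at least 12 vertices of degree 5. Let $u$ be one of them, and choose six others that are not adjacent to $u$. One of the six, say $w$, has at most two neighbours in $N(u)$. If not, these seven vertices and $N(u)$ would span a bipartite planar subgraph with 12 vertices and at least $5+6\cdot3>2\cdot12-4$ edges, which is impossible.

So there are disjoint four-element sets $U\subset N(u)$ and $W\subset N(w)$. Apply Lemma 4 to $\alpha$ and $\{u\}$ with the chord in $U$, and to $\beta$ and $\{w\}$ with the chord in $W$. By Lemma 5, the two resulting colourings are at finite distance. Hence so are $\alpha$ and $\beta$. ∎

## 5. A better exponent: proof of Theorem 2

We use the bisection form of the Lipton–Tarjan theorem [8]: the vertices of an $n$-vertex planar graph can be partitioned into sets $A,B,S$ with $|A|,|B|\le n/2$ and $|S|=O(\sqrt n)$, so that no edge joins $A$ to $B$.

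Let $n$ be large and let $\alpha,\beta$ be colourings of $G$. Apply the separator theorem to a maximal planar graph $G^+\supseteq G$ on the same vertex set. For $v\in A$, let $\omega(v)$ be the number of neighbours of $v$ in $G^+$, with those in $S$ counted twice. Then $\omega(v)\ge3$, and

$$\sum_{v\in A}\omega(v)\ \le\ 2\,|E(G^+[A\cup S])|\ \le\ 6|A|+6|S| .$$

Let $g$ be the number of vertices $v\in A$ with $\omega(v)\le6$. Then $3g+7(|A|-g)\le6|A|+6|S|$, so

$$4g\ \ge\ |A|-6|S|\ \ge\ n/2-7|S| .$$

Since $n$ is large, some set $I$ of at least $g/5\ge n/41$ of these vertices is monochromatic under $\alpha$.

In $G$, every vertex of $I$ has degree at most 6. Those of degree 6 have all their neighbours in $A$, and those of degree 5 have at least four neighbours in $A$. By Lemma 4, a colouring within distance $3|A|$ of $\alpha$ respects a folding of size at least $n/41$ whose centres and chord ends all lie in $A$.

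The same holds for $\beta$ and $B$. Lemma 5 applies to the two foldings and gives

$$\rho(\alpha,\beta)\le 8\,T(40n/41)+3n+2 .$$

Theorem 6 covers bounded $n$, so $T(x)\le8\,T(40x/41)+O(x)$. Since $(41/40)^{85}>8$, it follows that $T(n)=O(n^{85})$. Therefore $\mathcal K_5(G)$ has diameter $O(n^{86})$. ∎
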